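\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathsf X}
\newcommand{\G}{\mathrm G}
\newcommand{\K}{\mathrm K}
\newcommand{\M}{\mathrm M}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Resonances on products by partial fractions]
{Resonances on Products of two Rank One\\ Symmetric Spaces by Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilgert, Pasquale and Przebinda continued the resolvent of the Laplacian on a product of two rank-one Riemannian symmetric spaces of the noncompact type to a branched covering. They showed that it has poles unless one factor is a real hyperbolic space of odd dimension, located the poles, and studied the residue operators. We give a short proof of their theorem. One partial fraction decomposition yields a formula for the continued resolvent which is valid on all sheets at once, and the poles and residues can be read off from it. The formula also corrects the residues, which depend on the sheet, and the order of the poles that fall on branch points.
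\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Delta$ be the positive Laplacian of a Riemannian symmetric space $\X$ of the noncompact type, and let $[\rho_\X^2,+\infty)$ be its spectrum. The resolvent
\[
R(z)=(\Delta-\rho_\X^2-z^2)^{-1}
\]
is holomorphic in the upper half-plane. As an operator from $C_c^\infty(\X)$ to $C^\infty(\X)$ it can be continued beyond the real axis, and one asks for the poles of the continuation, the \emph{resonances}, and for the residues there. In rank one the answer is given in \cite{GZ95,MW00,HP09}. In arbitrary rank, Mazzeo and Vasy \cite{MV05} and Strohmaier \cite{Str05} constructed a continuation which avoids certain half-lines of the imaginary axis. Products of conformally compact manifolds had been treated earlier in \cite[\S 4]{MV02}, by a contour integral involving the resolvents of the factors. These works leave open whether resonances exist in higher rank.

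Hilgert, Pasquale and Przebinda answered this question for $\mathrm{SL}(3,\R)/\mathrm{SO}(3)$ in \cite{HPP14} and for products $\X=\X_1\times\X_2$ of two rank-one spaces in \cite{HPP15}. Their result for products is as follows. Let $\pm ia$, with $a\in A_j\subset(0,+\infty)$, be the poles of the Plancherel density of $\X_j$. The set $A_j$ is empty if $\X_j$ is a real hyperbolic space of odd dimension, and is an arithmetic progression otherwise. The resolvent continues meromorphically across the negative imaginary axis to a Riemann surface with square root branch points at $-ia$, $a\in A_1\cup A_2$. Its poles lie above the points $-i\sqrt{a^2+b^2}$ with $a\in A_1$ and $b\in A_2$; in particular there are none if one of the two sets is empty. The ranges of the residue operators are finite direct sums of finite-dimensional spherical representations.

The proof in \cite{HPP15} first reduces the problem, as in \cite{Str05}, to the continuation of an integral $F(z)$ over a circle of radius $z$. The contour is then deformed, the poles that it crosses are counted, local extensions of $F$ are built between consecutive branch points, and these are glued sheet by sheet with the method of \cite{HPP14}. The same procedure is followed in \cite{HPPBC}, and we know of no other proof.

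We keep the reduction to $F$ and replace all the later steps by one lemma. In the squares $s,t$ of the two spectral variables, the integrand of $F$ is a meromorphic function $h(s,t)$, and $s+t=z^2$ on the circle. Let $h_{1,a}(t)$ be the residue of $h$ at $s=-a^2$. Instead of the usual principal part $h_{1,a}(t)/(s+a^2)$, we subtract from $h$ the function
\[
\frac{h_{1,a}(s+t+a^2)}{s+a^2}\,.
\]
It has the same residue, but its numerator is constant on the circle. So its integral is elementary, and produces the square root $\sqrt{z^2+a^2}$. We do the same at the poles $t=-b^2$. The new singularities, brought in by the numerators, cancel in pairs (Lemma~\ref{lem:pf}). Hence $F$ is a holomorphic function plus finitely many explicit functions of the square roots. These are the functions found as residues in \cite{HPP15}, but now they appear in a single global identity. There is nothing to count or to glue, and the parities of the root multiplicities need no separate treatment.

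The results are Theorem~\ref{thm:main}, Proposition~\ref{pro:range} and Corollary~\ref{cor:res}. They give Theorems 22 and 25 and Proposition 26 of \cite{HPP15}, on a larger Riemann surface, with two corrections. First, the coefficients in the residue formula have to be changed, and on some sheets some of them vanish. Second, a pole is always simple with respect to $z$, so it is double on the Riemann surface when it falls on a branch point. Remark~\ref{rem:corr} shows by examples that both corrections are necessary.

Section~\ref{sec:prelim} states the standard facts from harmonic analysis that we use; no result of \cite{HPP15} is among them. Section~\ref{sec:away} contains the reduction to $F$, and section~\ref{sec:pf} the partial fraction decomposition. The resolvent is continued in section~\ref{sec:across}, and the ranges of its residues are determined in section~\ref{sec:res}.

\section{Notation and preliminaries}\label{sec:prelim}

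\subsection{General notation}
We write $\C^+$ and $\C^-$ for the open upper and lower half-planes, and $\sqrt{\cdot}$ for the principal square root. For $0<T\le+\infty$ let
\[
D_T=\C\setminus(-\infty,-T^2],\qquad
Z_T=\{z\in\C: z^2\in D_T\}=\C\setminus\pm i[T,+\infty).
\]
Both sets are open and star-shaped with respect to $0$.

\subsection{Harmonic analysis on the product}\label{sub:ha}
For $j=1,2$ let $\X_j=\G_j/\K_j$ be a rank-one Riemannian symmetric space of the noncompact type. Set $\X=\X_1\times\X_2$ and $\G=\G_1\times\G_2$. The positive roots of $\X_j$ are $\beta_j$ and possibly $\beta_j/2$, and $\rho_j$ is their half-sum with multiplicities. The vectors $e_j=\beta_j/|\beta_j|$ form an orthonormal basis of the dual $\mathfrak a^*$ of a Cartan subspace for $\X$, and the Weyl group acts by changing their signs independently. We have $\rho_\X=|\rho|$ with $\rho=\rho_1+\rho_2$.

Let $\varphi_\lambda$, $\lambda\in\mathfrak a_\C^*$, be the spherical functions of $\X$, parametrized so that $\varphi_\rho=1$. Each is the tensor product of the corresponding spherical functions of the factors. Let $\times$ denote convolution on $\X$, and let $c=c_1c_2$ be Harish-Chandra's $c$-function. We quote two facts, which hold on every Riemannian symmetric space of the noncompact type.

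\subsubsection*{The resolvent}
For $f\in C_c^\infty(\X)$ and $y\in\X$, the function $\lambda\mapsto(f\times\varphi_{i\lambda})(y)$ is entire, Weyl group invariant and rapidly decreasing on $\mathfrak a^*$. The Plancherel density $[c(i\lambda)c(-i\lambda)]^{-1}$ has polynomial growth on $\mathfrak a^*$. Up to a normalizing constant,
\begin{equation}\label{eq:planch}
[R(z)f](y)=\int_{\mathfrak a^*}\frac{(f\times\varphi_{i\lambda})(y)}{|\lambda|^2-z^2}\,
\frac{d\lambda}{c(i\lambda)c(-i\lambda)}\qquad(z\in\C^+).
\end{equation}
These are consequences of Helgason's inversion and Paley--Wiener theorems; see \cite[Ch.~III, \S\S 1 and 5]{He3} and \cite[formula (14)]{HP09}.

\subsubsection*{Finite-dimensional spherical representations}
Suppose $\lambda-\rho$ is the highest restricted weight of a finite-dimensional irreducible spherical representation of $\G$. In our case this means $\lambda-\rho\in\Z_{\ge0}\beta_1+\Z_{\ge0}\beta_2$, by the Cartan--Helgason theorem. Then the translates of $\varphi_\lambda$ span a copy $\E_{\lambda,\G}(\X)$ of this representation. It is the space of $\G$-finite joint eigenfunctions with parameter $\lambda$ of the invariant differential operators, and
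\begin{equation}\label{eq:onto}
\{f\times\varphi_\lambda: f\in C_c^\infty(\X)\}=\E_{\lambda,\G}(\X).
\end{equation}
See \cite[Ch.~V, \S 4]{He2} and \cite[Theorem 3.2]{HP09}.

\subsection{The Plancherel density in rank one}
In this subsection we consider one factor and drop the index $j$. In terms of the root multiplicities, put
\[
\sigma_\beta=\tfrac14m_{\beta/2}+\tfrac12,\qquad
\rho_\beta=\tfrac14m_{\beta/2}+\tfrac12m_\beta,
\]
so that $\rho=\rho_\beta\beta$. Both numbers lie in $\frac12\Z_{>0}$, because $m_{\beta/2}$ is even. By \cite[Ch.~IV, \S 6]{He2}, $c(\nu\beta)$ is a constant multiple of $2^{-2\nu}\Gamma(2\nu)/\big(\Gamma(\sigma_\beta+\nu)\Gamma(\rho_\beta+\nu)\big)$. The reflection formula then shows that $[c(\nu\beta)c(-\nu\beta)]^{-1}$ is a constant multiple of
\begin{equation}\label{eq:gamma}
\nu\sin(2\pi\nu)\,\Gamma(\sigma_\beta+\nu)\Gamma(\rho_\beta+\nu)\,
\Gamma(\sigma_\beta-\nu)\Gamma(\rho_\beta-\nu).
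\end{equation}
By classification, $m_\beta$ is even exactly for the real hyperbolic spaces of odd dimension. For these we set $A=\emptyset$. If $m_\beta$ is odd, we set $A=|\beta|(\rho_\beta+\Z_{\ge0})$, $d=\rho_\beta-\sigma_\beta\in\Z_{\ge0}$ and
\[
p(a)=\frac{\Gamma(\sigma_\beta+\rho_\beta+\ell)\,\Gamma(2\rho_\beta+\ell)}{(d+\ell)!\;\ell!}>0
\qquad\big(a=|\beta|(\rho_\beta+\ell)\in A\big).
\]

\begin{lem}\label{lem:mu}
The Plancherel density $[c(ixe)c(-ixe)]^{-1}$ is a nonzero constant multiple of $\mu(x^2)$, where $\mu$ is a meromorphic function on $\C$ with $\mu(0)=0$. The poles of $\mu$ are the points $-a^2$ with $a\in A$. They are simple, with residues $a^2p(a)$.
\end{lem}

\begin{proof}
The function \eqref{eq:gamma} is even and vanishes at $0$. With $\nu=ix/|\beta|$, it is therefore a meromorphic function of $s=x^2=-|\beta|^2\nu^2$ that vanishes at $s=0$. In $\operatorname{Re}\nu\ge0$ only the last two gamma factors are singular. They have simple poles on $\sigma_\beta+\Z_{\ge0}$ and $\rho_\beta+\Z_{\ge0}$, where the sine has simple zeros. So the poles of \eqref{eq:gamma} in this half-plane are simple and form the intersection of the two progressions. The intersection is empty if $m_\beta$ is even, and is $\rho_\beta+\Z_{\ge0}$ if $m_\beta$ is odd. In the second case let $\nu=\rho_\beta+\ell+\delta$ with $\delta\to0$. Then \eqref{eq:gamma} is asymptotic to $(-1)^{2\rho_\beta+d}\,2\pi(\rho_\beta+\ell)p(a)/\delta$, and $s+a^2\sim-2|\beta|^2(\rho_\beta+\ell)\delta$. Hence the residue in $s$ is $a^2p(a)$ times a constant independent of $\ell$, and we divide by this constant.
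\end{proof}

From now on $A_j$, $p_j$ and $\mu_j$ denote these objects for $\X_j$. We set $A=A_1\cup A_2$ and $L=\min A$, with $L=+\infty$ if $A$ is empty.

\section{Extension away from the negative imaginary axis}\label{sec:away}

Fix $f\in C_c^\infty(\X)$ and $y\in\X$, and abbreviate $[R(z)f](y)$ to $R(z)$. By Weyl group invariance there is an entire function $\Phi$ on $\C^2$ such that
\[
\Phi(x_1^2,x_2^2)=(f\times\varphi_{ix_1e_1+ix_2e_2})(y).
\]
Define
\begin{equation}\label{eq:F}
h(s,t)=\Phi(s,t)\mu_1(s)\mu_2(t),\qquad
F(z)=\int_0^{2\pi}h(z^2\cos^2\theta,z^2\sin^2\theta)\,d\theta .
\end{equation}
Since $h$ is holomorphic on $D_L\times D_L$, the even function $F$ is holomorphic on $Z_L$. In polar coordinates, \eqref{eq:planch} reads
\begin{equation}\label{eq:polar}
R(z)=\int_0^\infty\frac{F(r)\,r}{r^2-z^2}\,dr\qquad(z\in\C^+).
\end{equation}
Here we have dropped a nonzero constant factor that depends only on $\X$. The same factor is dropped from all formulas for $R$ below.

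The following proposition is a form of the reduction in \cite[Proposition 4.3]{Str05} and \cite[Proposition 4]{HPP15}.

\begin{pro}\label{pro:jump}
The function $R$ continues holomorphically from $\C^+$ across $(0,+\infty)$ to $\C^-\cap Z_L$, where it is given by
\begin{equation}\label{eq:jump}
R(z)=R(-z)+\pi iF(z).
\end{equation}
\end{pro}

\begin{proof}
Let $r_0>0$ and $U=\{z:|z-r_0|<r_0/2\}$. In the path of integration of \eqref{eq:polar}, replace the diameter of $U$ by the lower half of $\partial U$. The new integral is holomorphic for $z\in U$ and equals $R(z)$ on $U\cap\C^+$. For $z\in U\cap\C^-$ it equals the integral over $(0,+\infty)$, which is $R(-z)$, plus $2\pi i$ times the residue $F(z)/2$ at $r=z$. Finally, the right-hand side of \eqref{eq:jump} is holomorphic on $\C^-\cap Z_L$.
\end{proof}

\begin{rem}
By \eqref{eq:jump}, $R(z)+F(z)\log z$ is invariant under $z\mapsto e^{i\pi}z$. So $R$ continues to the logarithmic covering of $Z_L\setminus\{0\}$, as in \cite{MV05,Str05}, and equals $R((-1)^kz)-k\pi iF(z)$ for $k\pi<\arg z<(k+1)\pi$. The other half-planes with $k\ne0$ thus involve the same function $F$. Like \cite{HPP15}, we state the results for $k=-1$.
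\end{rem}

\section{Partial fractions}\label{sec:pf}

For $a\in A_1$ and $b\in A_2$, the residues of $h$ along $s=-a^2$ and $t=-b^2$ are
\begin{equation}\label{eq:hja}
h_{1,a}(t)=a^2p_1(a)\,\Phi(-a^2,t)\,\mu_2(t),\qquad
h_{2,b}(s)=b^2p_2(b)\,\Phi(s,-b^2)\,\mu_1(s).
\end{equation}
By Lemma~\ref{lem:mu}, these functions vanish at $0$ and have at most simple poles, located at the poles of $\mu_2$ and $\mu_1$ respectively. The residue of $h_{1,a}$ at $-b^2$ and the residue of $h_{2,b}$ at $-a^2$ have the common value
\begin{equation}\label{eq:gab}
\gamma_{a,b}=a^2b^2\,p_1(a)p_2(b)\,(f\times\varphi_{ae_1+be_2})(y).
\end{equation}
For the rest of the paper we fix an arbitrary $T\in(0,+\infty)$.

\begin{lem}\label{lem:pf}
The function
\begin{equation}\label{eq:pf}
k_T(s,t)=h(s,t)-\sum_{\substack{a\in A_1\\ a<T}}\frac{h_{1,a}(s+t+a^2)}{s+a^2}
-\sum_{\substack{b\in A_2\\ b<T}}\frac{h_{2,b}(s+t+b^2)}{t+b^2}
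\end{equation}
extends holomorphically to $\Omega_T=\{(s,t)\in\C^2: s,\ t,\ s+t\in D_T\}$.
\end{lem}

\begin{proof}
In $\Omega_T$ the terms of \eqref{eq:pf} are holomorphic, except for at most simple poles along the finitely many lines
\[
s=-a^2\quad(a<T),\qquad t=-b^2\quad(b<T),\qquad s+t=-a^2-b^2\quad(a^2+b^2<T^2),
\]
where $a\in A_1$ and $b\in A_2$. We compute the residue of $k_T$ along each line, at the points that lie on no other line.

Along $s=-a^2$ the only singular terms are $h$ and the term of the first sum with index $a$. Both have residue $h_{1,a}(t)$, so they cancel. The lines $t=-b^2$ are treated in the same way.

Along a line $s+t=-\kappa^2$ with $0<\kappa<T$, the singular terms come from the pairs $(a,b)\in A_1\times A_2$ with $a^2+b^2=\kappa^2$. Such a pair has $a<T$ and $b<T$, so it contributes one term to each sum. By \eqref{eq:gab}, the residues of these two terms add up to
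\[
\gamma_{a,b}\Big(\frac1{s+a^2}+\frac1{t+b^2}\Big).
\]
This is zero, because $(s+a^2)+(t+b^2)=0$ on the line.

Thus $k_T$ is holomorphic in $\Omega_T$ outside the finitely many points where two lines meet. By Hartogs' theorem, isolated singularities of a holomorphic function of two variables are removable.
\end{proof}

For $j=1,2$ and $a\in A_j$ define the odd meromorphic function
\begin{equation}\label{eq:G}
G_{j,a}(w)=\frac{2\pi}{a}\,\frac{h_{j,a}(w^2)}{w}\qquad(w\in\C).
\end{equation}
It is regular at $w=0$, since $h_{j,a}(0)=0$. So its only possible poles are the points $\pm ib$ with $b\in A_{3-j}$.

\begin{pro}\label{pro:F}
There is a holomorphic function $F_T$ on $Z_T$ such that
\begin{equation}\label{eq:Fglobal}
F(z)=F_T(z)+\sum_{j=1}^2\sum_{\substack{a\in A_j\\ a<T}}G_{j,a}\big(\sqrt{z^2+a^2}\,\big)
\qquad(z\in Z_L\cap Z_T).
\end{equation}
\end{pro}

\begin{proof}
If $z\in Z_T$, then $(z^2\cos^2\theta,z^2\sin^2\theta)\in\Omega_T$ for all real $\theta$. By Lemma~\ref{lem:pf},
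\[
F_T(z)=\int_0^{2\pi}k_T(z^2\cos^2\theta,z^2\sin^2\theta)\,d\theta
\]
is holomorphic on $Z_T$. Now let $z>0$, put $s=z^2\cos^2\theta$ and $t=z^2\sin^2\theta$ in \eqref{eq:pf}, and integrate over $\theta$. The numerators do not depend on $\theta$, and
\[
\int_0^{2\pi}\frac{d\theta}{z^2\cos^2\theta+a^2}
=\int_0^{2\pi}\frac{d\theta}{z^2\sin^2\theta+a^2}
=\frac{2\pi}{a\sqrt{z^2+a^2}}\,.
\]
This gives \eqref{eq:Fglobal} for $z>0$. Both sides are holomorphic on the connected set $Z_L\cap Z_T$, so they agree there.
\end{proof}

\section{Extension across the negative imaginary axis}\label{sec:across}

\subsection{The Riemann surface}
The square roots in \eqref{eq:Fglobal} become single-valued on
\[
\M_T=\big\{(z,w):\ z\in\C^-\cap Z_T,\ \ w=(w_a)_{a\in A,\,a<T},\ \ w_a^2=z^2+a^2\big\}.
\]
An element of $A_1\cap A_2$ gives only one coordinate. At each point of $\M_T$ at most one $w_a$ vanishes. If none does, then $z$ is a local coordinate. If $w_a=0$, that is, above $z=-ia$, then $w_a$ is a local coordinate. So $\M_T$ is a Riemann surface, a branched covering of $\C^-\setminus-i[T,+\infty)$. It is connected, because a small loop around $-ia$ changes the sign of $w_a$ and of no other coordinate. Its \emph{principal sheet} is the open subset where $z\in Z_L$ and $w_a=\sqrt{z^2+a^2}$ for all $a$.

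A point $P\in\M_T$ above $-i\kappa$, where $0<\kappa<T$, determines signs $\eps_a\in\{\pm1\}$ by
\begin{equation}\label{eq:eps}
w_a(P)=-i\eps_a\sqrt{\kappa^2-a^2}\qquad(a\in A,\ a<\kappa).
\end{equation}
Every choice of signs occurs. They are all $+1$ if $P$ is reached from the principal sheet from the right, and all $-1$ if it is reached from the left. We also set
\[
S_\kappa=\{(a,b)\in A_1\times A_2: a^2+b^2=\kappa^2\}.
\]

\subsection{Meromorphic extension of the resolvent}

\begin{thm}\label{thm:main}
Let $f\in C_c^\infty(\X)$, $y\in\X$ and $T>0$. The function $R(z)=[R(z)f](y)$ extends uniquely from the principal sheet to a meromorphic function on $\M_T$, namely
\begin{equation}\label{eq:main}
\wt R(z,w)=R(-z)+\pi iF_T(z)+\pi i\sum_{j=1}^2\sum_{\substack{a\in A_j\\ a<T}}G_{j,a}(w_a).
\end{equation}
\begin{enumerate}
\item If $\X_1$ or $\X_2$ is a real hyperbolic space of odd dimension, then $\wt R$ is holomorphic. So the Laplacian has no resonances.
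\item Otherwise, $\wt R$ is holomorphic except possibly above the points $-i\kappa$ with $S_\kappa\neq\emptyset$. If $P$ lies above such a point and has the signs \eqref{eq:eps}, then
\[
\wt R(z,w)-\frac{(\Res_Pf)(y)}{z+i\kappa}
\]
is holomorphic near $P$, where
\begin{equation}\label{eq:res}
\Res_Pf=\frac{\pi^2}{i\kappa}\sum_{(a,b)\in S_\kappa}(\eps_a+\eps_b)\,ab\,p_1(a)p_2(b)\;
f\times\varphi_{ae_1+be_2}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The function \eqref{eq:main} is meromorphic on $\M_T$, and its first two terms are holomorphic. By Propositions \ref{pro:jump} and \ref{pro:F}, it equals $R$ on the principal sheet. Uniqueness holds because $\M_T$ is connected.

The term $G_{j,a}(w_a)$ can be singular only where $w_a^2=-b^2$, that is $z^2=-a^2-b^2$, for some $b\in A_{3-j}$. This proves (1), where $A_1$ or $A_2$ is empty, and the first assertion of (2). It also shows that the only terms that can be singular at $P$ are $G_{1,a}(w_a)$ and $G_{2,b}(w_b)$ with $(a,b)\in S_\kappa$.

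For such a pair, $w_a(P)=-i\eps_ab\ne0$. So near $P$ the coordinate $w_a$ is a holomorphic function of $z$, even if $P$ is a branch point. Hence $G_{1,a}(w_a)=2\pi h_{1,a}(z^2+a^2)/(aw_a)$ is a meromorphic function of $z$ there. It has at most a simple pole at $z=-i\kappa$, with residue
\[
\frac{2\pi}{a\,(-i\eps_ab)}\cdot\frac{\gamma_{a,b}}{-2i\kappa}
=-\frac{\pi\eps_a\gamma_{a,b}}{\kappa ab}\,.
\]
The same holds for $G_{2,b}(w_b)$, with $\eps_b$ in place of $\eps_a$. Summing over $S_\kappa$, multiplying by $\pi i$ and inserting \eqref{eq:gab}, we get \eqref{eq:res}.
\end{proof}

\begin{rem}\label{rem:dict}
To compare with \cite{HPP15}, write $A=\{L_0<L_1<\cdots\}$ and take $T=L_{N+1}$. The coordinates $\zeta_\ell=iw_{L_\ell}/z$ identify $\M_T$ with the part of the surface $\M_{(N)}$ of that paper lying above $\C^-\setminus-i[L_{N+1},+\infty)$. This part contains the neighborhood $\M_{\gamma_N}$ on which Theorems 22 and 25 of \cite{HPP15} are stated. The signs \eqref{eq:eps} agree with those used there. The terms $\wt G_{(N,\ell)}$ of Theorem 22 are, up to a common constant, the sums of the $G_{j,a}(w_a)$ with $a=L_\ell$. Near the points above $-i[L_m,L_{m+1})$ the terms with $\ell>m$ are holomorphic, so \eqref{eq:main} also gives the local decomposition stated in that theorem. For $L_m<\kappa<L_{m+1}$, the residue of the local expression of $\wt R$ in the chart $\zeta_m$ is $(\Res_Pf)(y)$ multiplied by
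\[
\frac{d\zeta_m}{dz}(P)=-\frac{\eps_{L_m}L_m^2}{\kappa^2\sqrt{\kappa^2-L_m^2}}\,.
\]
\end{rem}

\section{The residue operators}\label{sec:res}

Assume that neither factor is a real hyperbolic space of odd dimension. Let $P\in\M_T$ lie above $-i\kappa$, where $S_\kappa\ne\emptyset$. Formula \eqref{eq:res} defines the residue operator $\Res_P:C_c^\infty(\X)\to C^\infty(\X)$. If $a=|\beta_1|(\rho_{\beta_1}+\ell_1)$ and $b=|\beta_2|(\rho_{\beta_2}+\ell_2)$, then
\[
ae_1+be_2-\rho=\ell_1\beta_1+\ell_2\beta_2 .
\]
By subsection~\ref{sub:ha}, the translates of $\varphi_{ae_1+be_2}=\varphi_{ae_1}\otimes\varphi_{be_2}$ span the finite-dimensional irreducible spherical representation with this highest restricted weight,
\[
\E_{a,b}=\E_{ae_1+be_2,\G}(\X)=\E_{ae_1,\G_1}(\X_1)\otimes\E_{be_2,\G_2}(\X_2).
\]

\begin{pro}\label{pro:range}
The operator $\Res_P$ has finite rank, and
\begin{equation}\label{eq:range}
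\Res_P\big(C_c^\infty(\X)\big)=\bigoplus_{\substack{(a,b)\in S_\kappa\\ \eps_a=\eps_b}}\E_{a,b}.
\end{equation}
If $P$ is on the boundary of the principal sheet, the sum runs over all of $S_\kappa$.
\end{pro}

\begin{proof}
The $\E_{a,b}$ are irreducible and pairwise inequivalent. So their sum is direct, and each of its submodules is the sum of some of them. The image of $\Res_P$ is such a submodule, because $\Res_P$ commutes with translations. By \eqref{eq:onto} and \eqref{eq:res}, its projection to $\E_{a,b}$ is nonzero exactly when $\eps_a+\eps_b\neq0$. On the boundary of the principal sheet all signs are equal.
\end{proof}

\begin{cor}\label{cor:res}
The point $P$ is a resonance, that is, a pole of $\wt R$ for some $f$ and $y$, if and only if $\eps_a=\eps_b$ for some $(a,b)\in S_\kappa$. In particular, for $T$ large enough there is a resonance above any given point
\[
-i\sqrt{|\beta_1|^2(\rho_{\beta_1}+\ell_1)^2+|\beta_2|^2(\rho_{\beta_2}+\ell_2)^2}
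\qquad(\ell_1,\ell_2\in\Z_{\ge0}),
\]
the first of these points being $-i\rho_\X$. In a local coordinate of $\M_T$, a resonance is a simple pole if $\kappa\notin A$ and a double pole if $\kappa\in A$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} and Proposition~\ref{pro:range}. The function $z+i\kappa$ is a local coordinate at $P$ if $\kappa\notin A$, and equals $w_\kappa^2/(z-i\kappa)$ if $\kappa\in A$.
\end{proof}

\begin{rem}\label{rem:corr}
Our statements differ from those of \cite{HPP15} in two respects. We refer to the arXiv version of that paper.

(a) In \cite[Propositions 21 and 26]{HPP15} the spherical functions enter the residue with the weights
\[
p_1(a)p_2(b)\Big(|\beta_1|\frac ba+|\beta_2|\frac ab\Big),
\]
and the range of the residue operator is said to be the same at all points of a fiber. By \eqref{eq:res}, the weights are instead proportional to $(\eps_a+\eps_b)\,ab\,p_1(a)p_2(b)$. The range given there is correct when $\eps_a=\eps_b$ for all $(a,b)\in S_\kappa$, in particular on both sides of the principal sheet, and only then. For example, let $\X=H^2(\R)\times H^4(\R)$ and $\kappa=\rho_\X$. Then $S_\kappa$ consists of the single pair $(a,b)=(|\rho_1|,|\rho_2|)$, and $a\neq b$. Half of the points above $-i\rho_\X$ have $\eps_a=\eps_b$ and are resonances. At the other half $\wt R$ is holomorphic.

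The discrepancy has two sources. In \cite[Lemma 16]{HPP15} the residue of the cotangent factor is not divided by the derivative of its argument with respect to the chart variable. In the last step of \cite[Proposition 21]{HPP15} the residues of $\wt G_{j,\ell}$ at opposite points of the chart are taken to have opposite signs. But this function is odd, so they are equal.

(b) In \cite[Theorem 22]{HPP15} all poles are said to be simple. This holds with respect to $z$, and on the Riemann surface it holds when $\kappa\notin A$. The case $\kappa\in A$, in which the residue formula of that paper has a zero denominator, does occur. If both factors are the complex hyperbolic plane, then $A_1=A_2=|\beta|\Z_{>0}$. For $\kappa=5|\beta|$ the set $S_\kappa$ contains $(3|\beta|,4|\beta|)$, and Corollary~\ref{cor:res} gives double poles above $-i\kappa$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{GZ95}
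L.~Guillop\'e and M.~Zworski,
\emph{Polynomial bounds on the number of resonances for some complete spaces of constant negative curvature near infinity},
Asymptotic Anal. \textbf{11} (1995), 1--22.

\bibitem{He2}
S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{He3}
S.~Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., 2008.

\bibitem{HP09}
J.~Hilgert and A.~Pasquale,
\emph{Resonances and residue operators for symmetric spaces of rank one},
J. Math. Pures Appl. \textbf{91} (2009), 495--507.

\bibitem{HPP14}
J.~Hilgert, A.~Pasquale and T.~Przebinda,
\emph{Resonances for the Laplacian on Riemannian symmetric spaces: the case of $\mathrm{SL}(3,\R)/\mathrm{SO}(3)$},
arXiv:1411.6527.

\bibitem{HPP15}
J.~Hilgert, A.~Pasquale and T.~Przebinda,
\emph{Resonances for the Laplacian on products of two rank one Riemannian symmetric spaces},
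arXiv:1508.07032.

\bibitem{HPPBC}
J.~Hilgert, A.~Pasquale and T.~Przebinda,
\emph{Resonances for the Laplacian: the cases $BC_2$ and $C_2$ (except $\mathrm{SO}_0(p,2)$ with $p>2$ odd)},
arXiv:1511.00488.

\bibitem{MV02}
R.~Mazzeo and A.~Vasy,
\emph{Resolvents and Martin boundaries of product spaces},
Geom. Funct. Anal. \textbf{12} (2002), 1018--1079.

\bibitem{MV05}
R.~Mazzeo and A.~Vasy,
\emph{Analytic continuation of the resolvent of the Laplacian on symmetric spaces of noncompact type},
J. Funct. Anal. \textbf{228} (2005), 311--368.

\bibitem{MW00}
R.~J.~Miatello and C.~E.~Will,
\emph{The residues of the resolvent on Damek--Ricci spaces},
Proc. Amer. Math. Soc. \textbf{128} (2000), 1221--1229.

\bibitem{Str05}
A.~Strohmaier,
\emph{Analytic continuation of resolvent kernels on noncompact symmetric spaces},
Math. Z. \textbf{250} (2005), 411--425.

\end{thebibliography}

\end{document}
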